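# A concentration inequality for square roots of occupation fields with applications to intersections of random walks in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a Gaussian concentration inequality for the square root of the occupation field of a random walk on $\mathbb Z^4$ that need not be symmetric. Applied to two independent walks, it gives the exact logarithmic asymptotics of the probability that they intersect at least $a_n$ times in $n$ steps, for $(\log n)^2\ll a_n\ll n^2$. We also find the asymptotics for $\log n\ll a_n\ll(\log n)^2$, where they are different. The same inequality determines the upper deviations of the number of self-intersections from its mean at every scale between $n^{2/3}$ and $n^2$.

## 1. Introduction

Let $S=\{S_k,k\ge0\}$ be an irreducible random walk on $\mathbb Z^4$, started at $0$, whose step distribution $p$ has finite support, mean zero and covariance matrix $\Gamma$. We do not assume that $p$ is symmetric. The occupation field of $S$ is $\ell_n(x)=\sum_{k<n}1_{\{S_k=x\}}$. Let $S'$ be an independent copy of $S$, with occupation field $\ell_n'$, and set
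$$
I_n=\langle \ell_n,\ell_n'\rangle,\qquad Q_n=\|\ell_n\|_2^2 . \tag{1.1}
$$
These count mutual intersections and self-intersections. Four is the critical dimension, in which $I_n$ is of order $\log n$. The problem we consider is to find the upper tails of $I_n$ and of $Q_n-\mathbb EQ_n$ in this dimension.

Castell [4] solved this problem for deviations much larger than $n$, for the continuous time simple random walk. She uses the Dynkin isomorphism theorem to dominate the occupation field by the square of a Gaussian field. This method needs symmetry. Moreover, the Gaussian field itself contributes an amount of order $n$ to (1.1), which hides all smaller deviations.

In their work on the continuity of local times, Marcus and Rosen [14] found a way to do without symmetry. The permanental process that replaces the Gaussian square is still a Gaussian square at any two points. Its square root therefore has Gaussian increments, and this is all that chaining requires. We also work with a square root, that of the occupation field itself, with test functions in place of points. That is, we chain the process
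$$
X_n(f)=\langle f^2,\ell_n\rangle^{1/2}. \tag{1.2}
$$
Since no auxiliary field is added, this removes both obstacles.

For a finitely supported $\mu\ge0$ on $\mathbb Z^4$, let
$$
J(\mu)=\inf_w\sum_{x,y}w(x,y)\log\frac{w(x,y)}{\mu(x)p(y-x)}, \tag{1.3}
$$
where $w\ge0$ runs over the measures on pairs both of whose marginals are $\mu$. This is the Donsker–Varadhan functional [7], extended to be homogeneous of degree one. Define
$$
\kappa=\inf_{\mu\ne0}\frac{J(\mu)}{\|\mu\|_2},\qquad 
\gamma=\frac1{2\pi^2\sqrt{\det\Gamma}}. \tag{1.4}
$$
We show in Lemma 2.1 that $0<\kappa<\infty$. For $V\ge0$, let
$$
N(V)=\sup\{\langle V,\mu\rangle: J(\mu)\le1\}. \tag{1.5}
$$
The functional $N$ is increasing, homogeneous, subadditive and translation invariant, and $N(\ell_n)^{1/2}=\sup\{X_n(f):J(f^2)\le1\}$. Our basic result is that this supremum has a Gaussian tail.

**Theorem 1.1.** *For every $0<\varepsilon<1$ there is a constant $C_\varepsilon$ such that, for all $n\ge2$,*
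$$
\mathbb E\exp\big((1-\varepsilon)\kappa^2N(\ell_n)\big)\le n^{C_\varepsilon}. \tag{1.6}
$$

We write $a_n\ll b_n$ when $a_n/b_n\to0$. The second part of the next theorem follows quickly from (1.6). The first part shows that the range in the second cannot be extended downward.

**Theorem 1.2.** *If $\log n\ll a_n\ll(\log n)^2$, then*
$$
\lim_{n\to\infty}\frac{\log n}{a_n}\log\mathbb P(I_n\ge a_n)=-\frac1\gamma . \tag{1.7}
$$
*If $(\log n)^2\ll a_n\ll n^2$, then*
$$
\lim_{n\to\infty}\frac1{\sqrt{a_n}}\log\mathbb P(I_n\ge a_n)=-2\kappa . \tag{1.8}
$$

**Corollary 1.1.** *Whenever $\log n\ll a_n\ll n^2$, the quantity $-\log\mathbb P(I_n\ge a_n)$ is of the order of $\min(a_n/\log n,\sqrt{a_n})$.*

We recall what was known before Theorem 1.2. Le Gall [12] showed that $I_n/\log n$ converges in law to a multiple of the square of a normal random variable. Marcus and Rosen [13] proved a law of the iterated logarithm for symmetric walks. It concerns values of $I_n$ of order $\log n\log\log\log n$, and its constant is $\gamma$. At the other end, [4] gives the continuous time analogue of (1.8) for $n\ll a_n\ll n^2$. We know of no exact asymptotics across the range between these results, even for the simple random walk. In five or more dimensions the order of the tail was found by Khanin, Mazel, Shlosman and Sinai [9], and the constant by Chen and Mörters [6]. The lower dimensions are treated in Chen's book [5].

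Theorem 1.1 also applies to a single walk.

**Theorem 1.3.** *If $n^{2/3}\ll\xi_n\ll n^2$, then*
$$
\lim_{n\to\infty}\frac1{\sqrt{\xi_n}}\log\mathbb P(Q_n-\mathbb EQ_n\ge\xi_n)=-\kappa . \tag{1.9}
$$

Castell [4] and Laurent [10] treat $\xi_n\gg n$, for symmetric walks in continuous time. Asselah [1] treats the natural scale $\xi_n=\lambda n$ in dimensions five and higher. Theorem 1.3 includes this scale in the critical dimension, and goes down to the point at which $\sqrt{\xi_n}$ meets the Gaussian exponent $\xi_n^2/n$.

Section 2 contains the estimate for the increments of $X_n$, and Section 3 the chaining argument. Theorems 1.2 and 1.3 are proved in Sections 4 and 5. In Section 6 we consider the window $a_n\asymp(\log n)^2$, in which we obtain the order of the exponent but not its constant.

## 2. Some basic inequalities

The constants $c$ and $C$ are positive, depend only on $p$ unless a subscript is shown, and may change from line to line. Set
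$$
\psi(x)=(1+|x|)^{-2},\qquad \chi(x)=(1+|x|)^{-3},\qquad |x|_\Gamma^2=\langle x,\Gamma^{-1}x\rangle .
$$
Let $p_k(x)=\mathbb P(S_k=x)$ and $G=\sum_{k\ge0}p_k$. It is known, see [16] and [17], that
$$
p_k(x)\le Ck^{-2},\qquad G(x)=\gamma|x|_\Gamma^{-2}+O(|x|^{-3}). \tag{2.1}
$$
In particular $c\psi\le G\le C\psi$.

Let $P$ be the transition operator. For $V\ge0$ put $GV(x)=\sum_yG(y-x)V(y)$, so that $PGV=GV-V$. The strong Markov property gives the maximum principle, which says that $\|GV\|_\infty$ is the supremum of $GV$ over the support of $V$. Ordering the times and using the Markov property gives Khasminskii's inequality
$$
\mathbb E\Big(\sum_{k\ge0}V(S_k)\Big)^m\le m!\,\|GV\|_\infty^m . \tag{2.2}
$$
Note that $\|G\chi\|_\infty<\infty$.

We also use the Sobolev inequality $\|f\|_4\le C\|\nabla f\|_2$ for finitely supported $f$. Here $\|\nabla f\|_2^2$ is the sum of the squared increments of $f$ over nearest neighbor edges.

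The first lemma shows that, after square roots are taken, $J$ dominates a symmetric form.

**Lemma 2.1.** *For every finitely supported $f\ge0$,*
$$
J(f^2)\ge c\|\nabla f\|_2^2 . \tag{2.3}
$$
*Furthermore $0<\kappa<\infty$, and for every $V\ge0$,*
$$
N(V)\le\frac{\|V\|_2}{\kappa},\qquad N(V)\le C\sup_{A}|A|^{-1/2}\sum_{x\in A}V(x), \tag{2.4}
$$
*where $A$ runs over the finite nonempty sets.*

**Proof.** If both marginals of $w$ are $f^2$, then $\sum w(x,y)\log(f(y)/f(x))=0$. Since $-\log z\ge1-z$, the sum in (1.3) satisfies
$$
-\sum_{w(x,y)>0}w(x,y)\log\frac{p(y-x)f(x)f(y)}{w(x,y)}
\ge\|f\|_2^2-\langle f,Pf\rangle
=\frac12\sum_{x,y}p(y-x)\big(f(x)-f(y)\big)^2 .
$$
Every unit vector is a sum of steps of the walk, so this gives (2.3). The Sobolev inequality now shows that $\kappa>0$.

Every site lies on a cycle of the walk, and the counting measure of a cycle has finite $J$. Hence $\kappa<\infty$, and $N(V)>0$ whenever $V\ne0$. The first inequality in (2.4) follows from the Cauchy–Schwarz inequality.

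For the second we use Maz'ya's truncation argument [15]. For $j\in\mathbb Z$ let $f_j=\min((f-2^j)^+,2^j)$ and $A_j=\{f\ge2^{j+1}\}$. The Sobolev inequality gives
$$
\sum_j4^j|A_j|^{1/2}\le C\sum_j\|\nabla f_j\|_2^2\le C\|\nabla f\|_2^2 .
$$
Since $f^2\le16\sum_j4^j1_{A_j}$, the result follows from (2.3). $\square$

**Lemma 2.2.** *If $V\ge0$ and $0<N(V)<\infty$, then*
$$
\mathbb E\exp\big(\langle V,\ell_n\rangle/N(V)\big)\le Cn^4 . \tag{2.5}
$$

**Proof.** Let $W=V/N(V)$. We first show that, for every $m\ge1$,
$$
\mathbb E\big(e^{\langle W,\ell_m\rangle};S_m=0\big)\le1 . \tag{2.6}
$$
Take a box that contains every site that can be reached in $m$ steps. Let $T(x,y)=e^{W(x)}p(y-x)$, restricted to the communicating class of $0$ in this box. The left-hand side of (2.6) is $T^m(0,0)$, which we may assume is positive. It is at most $\lambda^m$, where $\lambda$ is the Perron eigenvalue of $T$.

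Let $u$ be the right Perron eigenvector, and let $\mu$ be the invariant probability of the stochastic matrix $q(x,y)=T(x,y)u(y)/(\lambda u(x))$. Taking $w(x,y)=\mu(x)q(x,y)$ in (1.3), we get
$$
J(\mu)\le\langle W,\mu\rangle-\log\lambda .
$$
Since $N(W)=1$, we have $\langle W,\mu\rangle\le J(\mu)$. Therefore $\lambda\le1$, which proves (2.6).

We now close the path into a loop. We have $|S_n|\le Cn$. By (2.1), there is a constant $A$ such that $\sum_{k\le An^2}p_k(-x)\ge cn^{-2}$ for all $|x|\le Cn$. Since $W\ge0$, the Markov property and (2.6) give
$$
cn^{-2}\,\mathbb Ee^{\langle W,\ell_n\rangle}\le\sum_{k\le An^2}\mathbb E\big(e^{\langle W,\ell_{n+k}\rangle};S_{n+k}=0\big)\le Cn^2 . \qquad\square
$$

**Remark 2.1.** Since $|X_n(f)-X_n(g)|\le X_n(f-g)$, Lemma 2.2 says that
$$
\mathbb P\big(|X_n(f)-X_n(g)|>\lambda\, d(f,g)\big)\le Cn^4e^{-\lambda^2},\qquad d(f,g)=N\big((f-g)^2\big)^{1/2}.
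$$
This is our counterpart of the increment estimate in [14], Section 3. The loops in (2.6) are those whose Poisson superposition is the discrete permanental process of the walk.

The next lemma is a form of the Donsker–Varadhan lower bound.

**Lemma 2.3.** *For every $\varepsilon>0$ there are a constant $A$ and a finitely supported $\nu\ge0$ with $\|\nu\|_2=1$ such that, for all large $b$,*
$$
\mathbb P\big(\ell_{\lceil Ab\rceil}\ge b\nu\big)\ge e^{-(\kappa+\varepsilon)b}. \tag{2.7}
$$

**Proof.** Let $\eta>0$. Choose a probability $\mu$ and a measure $w$ for which the sum $j$ in (1.3) is at most $(\kappa+\eta)\|\mu\|_2$. The support of $\mu$ splits into closed classes for the matrix $q(x,y)=w(x,y)/\mu(x)$. The sum $j$ is additive over these classes and $\|\mu\|_2$ is subadditive. We may therefore assume that there is only one class and, after a translation, that it contains $0$.

Run the chain $q$ from $0$ for $T$ steps. By the ergodic theorem, with probability tending to one, $\ell_T\ge(1-\eta)T\mu$ and the likelihood ratio of the path with respect to the walk is at most $\exp(T(j+\eta\|\mu\|_2))$. Thus, for large $T$,
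$$
\mathbb P\big(\ell_T\ge(1-\eta)T\mu\big)\ge\tfrac12\exp\big(-(\kappa+2\eta)T\|\mu\|_2\big).
$$
Take $\nu=\mu/\|\mu\|_2$, $A=((1-\eta)\|\mu\|_2)^{-1}$ and $\eta$ small. $\square$

## 3. Proof of Theorem 1.1

We first chain inside a single cube. For a dyadic cube $B\subset\mathbb Z^4$, let $f_B$ be the average of $f$ over $B$. Let $\|\nabla f\|_{2,B}^2$ be the part of $\|\nabla f\|_2^2$ that comes from edges inside $B$. For $V\ge0$ set
$$
\Phi_V(B)=\max_{x\in B}\sum_{y\in B}\psi(y-x)V(y).
$$
This is an increasing function of $B$.

**Lemma 3.1.** *For all $f$ and all $V\ge0$,*
$$
\sum_{x\in B}V(x)\big(f(x)-f_B\big)^2\le C\,\Phi_V(B)\,\|\nabla f\|_{2,B}^2 . \tag{3.1}
$$

**Proof.** For $z\in B$ let $g(z)=\sum|f(z)-f(z')|$, the sum being over the neighbors $z'$ of $z$ in $B$. Set $g=0$ off $B$. Given $x\in B$, let $\{x\}=B_0\subset B_1\subset\dots\subset B_j=B$ be the chain of dyadic cubes that contain $x$. The $\ell^1$ Poincaré inequality on $B_i$ gives
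$$
|f_{B_{i-1}}-f_{B_i}|\le C2^{-3i}\sum_{z\in B_i}g(z).
$$
Summing along the chain, we obtain $|f(x)-f_B|\le C(\chi*g)(x)$.

Let $\mathcal A$ be the operator $g\mapsto1_BV^{1/2}(\chi*g)$ on $\ell^2(\mathbb Z^4)$. The nonzero eigenvalues of $\mathcal A\mathcal A^*$ are those of the matrix $(\chi*\chi)(x-y)V(y)$, $x,y\in B$. In four dimensions $\chi*\chi\le C\psi$, so the row sums of this matrix are at most $C\Phi_V(B)$. Hence $\|\mathcal A\|^2\le C\Phi_V(B)$. Since $\|g\|_2\le C\|\nabla f\|_{2,B}$, we get (3.1). $\square$

**Remark 3.1.** Inequality (3.1) is a standard trace inequality for potentials of Kato type; see [15]. Subdividing cubes until a set function becomes small, as we do next, is the method of Birman and Solomyak [2]. The point here is that only $O(\log n)$ cubes are needed.

**Proof of Theorem 1.1.** It suffices to show that, for each $\varepsilon>0$ and all $t>0$,
$$
\mathbb P\big(\kappa^2N(\ell_n)\ge t\big)\le n^{C_\varepsilon}e^{-(1-\varepsilon)t}. \tag{3.2}
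$$
The field $\ell_n$ is supported in a fixed cube $B^*$ of side $2^L\le Cn$. We use the dyadic subcubes of $B^*$. Fix a small $\eta>0$, and call a cube $B$ *heavy* if $\Phi_{\ell_n}(B)>\eta t$.

We first bound the number of heavy cubes. Suppose that $B_1,\dots,B_K$ are disjoint and heavy. Then there are points $x_i\in B_i$ such that
$$
V=\sum_{i=1}^K\psi(\cdot-x_i)1_{B_i}\qquad\text{satisfies}\qquad\langle V,\ell_n\rangle>K\eta t .
$$
For any finite set $A$,
$$
\sum_{x\in A}V(x)\le C\sum_{i=1}^K|A\cap B_i|^{1/2}\le C\sqrt K\,|A|^{1/2}.
$$
By (2.4), $N(V)\le C_0\sqrt K$. There are at most $n^{CK}$ choices for the cubes and the points. Take $K=\lceil C_0^2/\eta^2\rceil$. By Lemma 2.2, the event $\mathcal B$ that there are $K$ disjoint heavy cubes satisfies
$$
\mathbb P(\mathcal B)\le n^{C_\eta}\exp\big(-\sqrt K\eta t/C_0\big)\le n^{C_\eta}e^{-t}. \tag{3.3}
$$

Off $\mathcal B$ there are fewer than $K$ minimal heavy cubes. The heavy cubes are precisely these cubes and their ancestors. Let $\mathcal P$ be the partition of $B^*$ into the maximal cubes that are not heavy and the heavy singletons. Each member of $\mathcal P$ is either $B^*$ or a child of a heavy cube, so
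$$
|\mathcal P|\le1+16K(L+1)\le C_\eta\log n .
$$
Since $\mathcal P$ is determined by the minimal heavy cubes, it belongs to a deterministic family of at most $n^{C_\eta}$ partitions of this size.

Let $\Pi$ be the operator that averages over the members of $\mathcal P$ and vanishes off $B^*$. Suppose that $f\ge0$ and $J(f^2)\le1$. By Lemma 3.1 and (2.3),
$$
X_n(f-\Pi f)^2\le C\eta t .
$$
Here the heavy singletons contribute nothing. Since $\Pi$ is a contraction on $\ell^4$,
$$
X_n(\Pi f)^2=\langle(\Pi f)^2,\Pi\ell_n\rangle\le\|f^2\|_2\,\|\Pi\ell_n\|_2\le\kappa^{-1}\|\Pi\ell_n\|_2 .
$$
Using the triangle inequality for $X_n$ and taking the supremum over $f$, we find that
$$
\big(\kappa^2N(\ell_n)\big)^{1/2}\le\big(\kappa\|\Pi\ell_n\|_2\big)^{1/2}+C\sqrt{\eta t}. \tag{3.4}
$$
Thus, off $\mathcal B$, the event in (3.2) implies that $\kappa\|\Pi\ell_n\|_2\ge(1-C\sqrt\eta)t$.

Now fix a partition in the deterministic family. The nonnegative unit vectors in the range of its operator $\Pi$ have an $\eta$-net of size at most $(3/\eta)^{|\mathcal P|}\le n^{C_\eta}$. Some $U$ in this net satisfies
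$$
\langle U,\ell_n\rangle=\langle U,\Pi\ell_n\rangle\ge(1-\eta)\|\Pi\ell_n\|_2 .
$$
Every $U$ in the net has $N(U)\le1/\kappa$. Apply Lemma 2.2, sum over the nets and the partitions, and add (3.3). This gives
$$
\mathbb P\big(\kappa^2N(\ell_n)\ge t\big)\le n^{C_\eta}\exp\big(-(1-\eta)(1-C\sqrt\eta)t\big),
$$
which is (3.2) when $\eta$ is small. $\square$

## 4. Intersections of two independent walks

**Proof of (1.8).** Let $Y=\kappa^2N(\ell_n')$ and $Z=I_n/N(\ell_n')$. Then
$$
2\kappa\sqrt{I_n}=2\sqrt{YZ}\le Y+Z .
$$
By Lemma 2.2, $\mathbb E(e^Z\mid S')\le Cn^4$. Theorem 1.1 therefore gives
$$
\mathbb E\exp\big(2(1-\varepsilon)\kappa\sqrt{I_n}\big)\le n^{C_\varepsilon}.
$$
Since $\log n\ll\sqrt{a_n}$, the upper bound follows from Markov's inequality.

For the lower bound, apply Lemma 2.3 to both walks with $b=\sqrt{a_n}$. Whenever $1\ll a_n\ll n^2$, we have $\lceil Ab\rceil\le n$ for large $n$, and hence
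$$
\mathbb P(I_n\ge a_n)\ge\exp\big(-2(\kappa+\varepsilon)\sqrt{a_n}\big). \tag{4.1}
$$
This completes the proof. $\square$

In the range of (1.7) the second walk behaves typically. We use the following form of a familiar estimate; compare [11], Chapter 3.

**Lemma 4.1.** *Let $H\ge0$ be a function with $H(x)=\gamma|x|_\Gamma^{-2}+O(|x|^{-3})$. For every $\varepsilon>0$ there are positive constants, depending on $\varepsilon$ and $H$, such that*
$$
\mathbb P\Big(\Big|\sum_{k<m}H(S_k)-\frac\gamma2\log m\Big|>\varepsilon\log m\Big)\le C_\varepsilon m^{-c_\varepsilon}. \tag{4.2}
$$

**Proof.** Let $\varphi(x)=\log(1+|x|_\Gamma^2)$. Taylor's formula gives $P\varphi-\varphi=(2/\gamma)H+O(\chi)$. Put $Y=\sum_{k<m}H(S_k)$ and $Z=\sum_{k<m}\chi(S_k)$. Then
$$
(2/\gamma)Y=\varphi(S_m)-M_m+O(Z),
$$
where $M$ is a martingale with bounded increments. Its conditional variances are at most $C\psi(S_k)$, so their sum is at most $C(Y+Z)$.

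For small $\lambda>0$, the variables $\exp(\pm\lambda M_m-C\lambda^2(Y+Z))$ have mean at most one. Hence, outside an event of probability $2m^{-\lambda^2}$,
$$
|M_m|\le C\lambda(Y+Z)+\lambda\log m .
$$
By (2.2), $\mathbb P(Z>\lambda\log m)\le Cm^{-c\lambda}$. By (2.1) and Chebyshev's inequality,
$$
\mathbb P\big(|\varphi(S_m)-\log m|>\lambda\log m\big)\le Cm^{-\lambda}.
$$
Outside these three events, $|(2/\gamma)Y-\log m|\le C\lambda(Y+\log m)$. Now take $\lambda$ small. $\square$

Fix a small $\varepsilon>0$ and put $h=\gamma\log n$. Call a site $x$ *good* if $G\ell_n'(x)\le(1+\varepsilon)h$, and *bad* otherwise. Let $V$ be the restriction of $\ell_n'$ to the good sites, and set $U_n=\langle V,\ell_n\rangle$. Clearly $U_n\le I_n$.

**Lemma 4.2.** *We have*
$$
\mathbb P(U_n\ne I_n)\le C_\varepsilon n^{-c_\varepsilon},\qquad 
\mathbb P(U_n>y)\le C_\varepsilon\exp\Big(-\frac{y}{(1+3\varepsilon)h}\Big),\quad y\ge0. \tag{4.3}
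$$

**Proof.** For $i<n$, split $G\ell_n'(S_i')=\sum_{j<n}G(S_j'-S_i')$ into the sums over $j\ge i$ and $j<i$. These are stochastically dominated by $\sum_{k<n}G(S_k)$ and $\sum_{k<n}G(-S_k)$. Lemma 4.1 gives
$$
\mathbb P(S_i'\text{ is bad})\le C_\varepsilon n^{-c_\varepsilon}. \tag{4.4}
$$
By (2.1), $\mathbb E\chi(S_k)\le C(k+1)^{-3/2}$. Hence the $L^{3/2}$ norm of $G(\pm S_k)$ is at most $C/(k+1)$. Hölder's inequality and (4.4) now show that, with a smaller $c_\varepsilon$,
$$
\sum_{i<n}\mathbb E\big(G(S_i');S_i'\text{ bad}\big)+\max_{i<n}\mathbb E\big(G\ell_n'(S_i');S_i'\text{ bad}\big)\le C_\varepsilon n^{-c_\varepsilon}. \tag{4.5}
$$
The first term bounds $\mathbb E(I_n-U_n)$. This gives the first inequality in (4.3).

By the maximum principle, $\|GV\|_\infty\le(1+\varepsilon)h$. Applying (2.2) conditionally on $S'$, we get $\mathbb EU_n^m\le m!\,((1+\varepsilon)h)^m$ for all $m$. This gives the second inequality. $\square$

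**Lemma 4.3.** *For all large $n$ and all integers $2\le m\le\log n$,*
$$
\mathbb EU_n^m\ge c_\varepsilon\,m!\,\big((1-C\varepsilon)h\big)^m . \tag{4.6}
$$

**Proof.** Let $n'=\lfloor(n-1)/m\rfloor$ and $G^+=\sum_{k=1}^{n'}p_k$. In the expansion of $U_n^m$, keep only distinct times of $S$ whose successive gaps, starting from time $0$, lie between $1$ and $n'$. This gives
$$
\mathbb E(U_n^m\mid S')\ge m!\sum_{i_1,\dots,i_m}G^+(S'_{i_1})\prod_{l=2}^mG^+(S'_{i_l}-S'_{i_{l-1}}), \tag{4.7}
$$
where the indices are those $i<n$ for which $S_i'$ is good.

Let $H(x)=\min(G(x),G(-x))1_{\{x\ne0\}}$. Let $M$ be a power of two in $[n^{1-2\varepsilon},n^{1-\varepsilon}]$. For $M\le i,j<2M$ define the symmetric matrix
$$
\mathcal K(i,j)=H(S_j'-S_i')\,1_{\{S_i'\text{ and }S_j'\text{ are good}\}}.
$$
We claim that there is a constant $A$ such that, for large $n$, with probability at least $1/2$,
$$
\max_{i<2M}|S_i'|\le A\sqrt M\qquad\text{and}\qquad\sum_{i,j}\mathcal K(i,j)\ge(1-C\varepsilon)Mh . \tag{4.8}
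$$
The first condition has probability at least $3/4$ by Doob's inequality.

For the second, let $M\le i\le2M-M^{1-\varepsilon}$. By Lemma 4.1, the sum of $H(S_j'-S_i')$ over $i\le j<2M$ is at least $(1-C\varepsilon)h/2$ with probability $1-o(1)$, uniformly in $i$ and $M$. By Markov's inequality, with probability $1-o(1)$, this holds for all but $\varepsilon M$ of these $i$. Since $H$ is even and $H(0)=0$, we get the second condition with the indicator removed from $\mathcal K$. By (4.5), restoring the indicator decreases the sum by an amount with expectation $o(M)$. This proves the claim.

By (2.1), $G^+(x)\ge G(x)-C(\log n)/n$ for $x\ne0$. Also $G^+(0)\ge c$. Since $M\le n^{1-\varepsilon}$, it follows that on the event (4.8), for $M\le i,j<2M$ and large $n$,
$$
G^+(S_i')\ge c/M,\qquad G^+(S_j'-S_i')\ge(1-\varepsilon)H(S_j'-S_i').
$$

The Blakley–Roy inequality [3] states that a symmetric $M\times M$ matrix with nonnegative entries satisfies
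$$
\langle1,\mathcal K^{r}1\rangle\ge M\big(\langle1,\mathcal K1\rangle/M\big)^{r},\qquad r\ge1 .
$$
We use it with $r=m-1$. On the event (4.8), the terms of the sum in (4.7) with all indices in $[M,2M)$ add up to at least $c((1-C\varepsilon)h)^{m-1}$. There are at least $c\varepsilon\log n$ values of $M$, and they give disjoint sets of terms. Adding these and taking expectations gives (4.6). $\square$

**Proof of (1.7).** Since $a_n/h\to\infty$ and $a_n/h=o(\log n)$, the upper bound follows from (4.3).

For the lower bound, fix a small $\eta>0$ and let $m=\lceil a_n/((1-\eta)h)\rceil$. Then $m\to\infty$ and $m=o(\log n)$. Write
$$
\mathbb EU_n^m=\int_0^\infty my^{m-1}\,\mathbb P(U_n>y)\,dy,
$$
and let $\mathcal I=[(1-\eta)mh,(1+\eta)mh]$.

Put $\bar h=(1+3\varepsilon)h$, and let $\Xi_m$ be a sum of $m$ independent standard exponential variables. If $\varepsilon\le\eta/12$, then by (4.3) the part of the integral outside $\mathcal I$ is at most
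$$
C_\varepsilon\,m!\,\bar h^m\,\mathbb P(\bar h\,\Xi_m\notin\mathcal I)\le C_\varepsilon\,m!\,\bar h^m e^{-c\eta^2m}.
$$
Choose $\varepsilon$ to be a small enough multiple of $\eta^2$. For large $n$ this bound is then less than half the right-hand side of (4.6). Consequently
$$
\big((1+\eta)mh\big)^m\,\mathbb P\big(U_n>(1-\eta)mh\big)\ge\tfrac12c_\varepsilon\,m!\,\big((1-C\varepsilon)h\big)^m .
$$
Since $m!\ge(m/e)^m$ and $I_n\ge U_n$, we get $\log\mathbb P(I_n\ge a_n)\ge-(1+C\eta)m$ for large $n$. Letting $\eta\to0$ completes the proof of Theorem 1.2. $\square$

## 5. Self-intersections

Throughout this section $\xi=\xi_n$ satisfies $n^{2/3}\ll\xi\ll n^2$. Let $\beta=2G(0)-1$. By (2.1),
$$
\mathbb EQ_n=n+2\sum_{k=1}^{n-1}(n-k)p_k(0)=\beta n+O(\log n). \tag{5.1}
$$

We cut the path into pieces that have small potential. The intersections within the pieces produce the mean, and those between different pieces produce the deviation.

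Let $\mathcal F_u$ be the filtration of $S$, and let $\ell_{[a,b)}$ be the occupation field of the times $a\le k<b$. Put $s=(\log n)^2$, $\tau_0=0$ and
$$
\tau_{i+1}=n\wedge\min\{u>\tau_i:\|G\ell_{[\tau_i,u)}\|_\infty>s\}.
$$
These are stopping times. Let $\ell^{(i)}=\ell_{[\tau_i,\tau_{i+1})}$ and $r=\min\{i:\tau_i=n\}$. For large $n$,
$$
\|G\ell^{(i)}\|_\infty\le s+G(0)\le2s. \tag{5.2}
$$

**Lemma 5.1.** *There is a constant $A$ such that $r_0=\lceil A\sqrt\xi/s\rceil$ satisfies $\mathbb P(r>r_0)\le e^{-2\kappa\sqrt\xi}$ for large $n$.*

**Proof.** By (2.4), $N(G(\cdot-x))\le C$ for all $x$. The maximum principle and Lemma 2.2 give
$$
\mathbb P(\|G\ell_n\|_\infty>s)\le n^Ce^{-cs}\le e^{-cs/2}.
$$
By the strong Markov property, $\mathbb P(r>r_0)\le e^{-csr_0/2}$. $\square$

For $\tau_i\le u<\tau_{i+1}$ set
$$
g_u=G\ell_{[\tau_i,u+1)},\qquad\Delta_u=g_u(S_{u+1})-Pg_u(S_u).
$$
The function $g_u$ is $\mathcal F_u$ measurable and $0\le g_u\le2s$. Hence the $\Delta_u$ are martingale differences bounded by $2s$.

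We have $Pg_u=g_u-\ell_{[\tau_i,u+1)}$ and $g_{\tau_i}(S_{\tau_i})=G(0)$. Within a piece, $g_{u+1}(S_{u+1})=g_u(S_{u+1})+G(0)$. Finally, the sum of $\ell_{[\tau_i,u+1)}(S_u)$ over a piece is $\frac12(\|\ell^{(i)}\|_2^2+\tau_{i+1}-\tau_i)$. Summing over each piece, and then over the pieces, gives the Tanaka-type formula
$$
\sum_{i<r}\|\ell^{(i)}\|_2^2-\beta n=2\sum_{u<n}\Delta_u-2\sum_{i<r}g_{\tau_{i+1}-1}(S_{\tau_{i+1}}). \tag{5.3}
$$

**Lemma 5.2.** *For every $\varepsilon>0$,*
$$
\lim_{n\to\infty}\frac1{\sqrt\xi}\log\mathbb P\Big(\Big|\sum_{u<n}\Delta_u\Big|\ge\varepsilon\xi\Big)=-\infty . \tag{5.4}
$$

**Proof.** When $\xi\ge n$, Azuma's inequality bounds the probability by $2\exp(-c\varepsilon^2\xi/s^2)$, which suffices. We may therefore assume that $\xi<n$.

By (2.1), the increments of $G$ over bounded distances are $O(\chi)$. Therefore
$$
|\Delta_u|\le CR_u,\qquad R_u=\sum_{\tau_i\le v\le u}\chi(S_v-S_u)\le Cs,
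$$
for $\tau_i\le u<\tau_{i+1}$. We show that $\sum_uR_u^2$ is $O(n)$ with very high probability.

Divide time into blocks of length $b=\lceil s^3\rceil$, and consider a block that starts at time $t$. Let $W$ be the occupation field, up to and including time $t$, of the piece that contains $t$. Then $\|GW\|_\infty\le2s$. Since $\chi(z)\le CG(z)/s$ for $|z|>s$, for $u$ in the block we have $R_u\le C+R_u'+R_u''$, where
$$
R_u'=\sum_{t<v\le u}\chi(S_v-S_u),\qquad R_u''=\sum_{|z|\le s}\chi(z)W(S_u+z).
$$
By time reversal and (2.2), $\mathbb E((R_u')^2\mid\mathcal F_t)\le C$. Also $R_u''\le Cs$, and
$$
\mathbb E\Big(\sum_{u\ge t}R_u''\Bigm|\mathcal F_t\Big)=\sum_{|z|\le s}\chi(z)\,GW(S_t+z)\le Cs^2 .
$$
Hence the sum of $R_u^2$ over the block has conditional mean at most $C(b+s^3)\le Cb$. This sum is itself at most $Cbs^2$. Azuma's inequality, applied to the block sums, gives a constant $C_1$ such that
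$$
\mathbb P\Big(\sum_{u<n}R_u^2>C_1n\Big)\le\exp(-cn/s^7). \tag{5.5}
$$

Freedman's inequality [8] concerns a martingale whose increments are bounded by $D$. It states that the probability that the martingale reaches $x$, while the sum of its conditional variances is at most $v$, is at most $\exp(-x^2/(2v+2Dx))$. Together with (5.5), it bounds the probability in (5.4) by
$$
2\exp\Big(-\frac{c\varepsilon^2\xi^2}{n+\varepsilon s\xi}\Big)+\exp(-cn/s^7).
$$
Since $n^{2/3}\ll\xi<n$, each of $\xi^2/n$, $\xi/s$ and $n/s^7$ is much larger than $\sqrt\xi$. $\square$

**Proof of Theorem 1.3.** Write
$$
Q_n=\sum_{i<r}\|\ell^{(i)}\|_2^2+\Sigma,\qquad\Sigma=2\sum_{1\le i<r}\langle\ell_{\tau_i},\ell^{(i)}\rangle . \tag{5.6}
$$
The last sum in (5.3) is nonnegative. By (5.1) and Lemmas 5.1 and 5.2, the upper bound in (1.9) follows once we show that, for each $\varepsilon>0$,
$$
\limsup_{n\to\infty}\frac1{\sqrt\xi}\log\mathbb P\big(\Sigma\ge(1-\varepsilon)\xi,\ r\le r_0\big)\le-(1-\varepsilon)^{3/2}\kappa . \tag{5.7}
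$$

Let $Y_0=\kappa^2N(\ell^{(0)})$. For $i\ge1$ let
$$
Y_i=\max\Big(\kappa^2N(\ell^{(i)}),\ \frac{\langle\ell_{\tau_i},\ell^{(i)}\rangle}{N(\ell_{\tau_i})}\Big),
$$
which is zero for $i\ge r$. The variable $Y_i$ is $\mathcal F_{\tau_{i+1}}$ measurable. The field $\ell^{(i)}$ is dominated by the occupation field of the $n$ steps that begin at time $\tau_i$. Therefore the strong Markov property, Theorem 1.1 and Lemma 2.2 give
$$
\mathbb E\big(e^{(1-\varepsilon)Y_i}\mid\mathcal F_{\tau_i}\big)\le n^{C_\varepsilon}. \tag{5.8}
$$

By the subadditivity of $N$, we have $\kappa^2N(\ell_{\tau_i})\le\sum_{j<i}Y_j$. Thus, on $\{r\le r_0\}$,
$$
\kappa^2\Sigma\le2\sum_{j<i<r_0}Y_iY_j\le\Big(\sum_{i<r_0}Y_i\Big)^2 .
$$
Iterating (5.8) and using Markov's inequality, we see that the probability in (5.7) is at most
$$
n^{C_\varepsilon r_0}\exp\big(-(1-\varepsilon)^{3/2}\kappa\sqrt\xi\big).
$$
Since $r_0\log n=o(\sqrt\xi)$, this proves (5.7).

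For the lower bound, apply Lemma 2.3 with $b=\sqrt{(1+2\varepsilon)\xi}$, and let $T$ be the number of steps in (2.7). Then $T=O(\sqrt\xi)$, so $T=o(n)$ and $T=o(\xi)$. We have
$$
Q_n\ge\|\ell_T\|_2^2+\|\ell_{[T,n)}\|_2^2,
$$
and the two terms on the right are independent. The first is at least $(1+2\varepsilon)\xi$ with probability at least $e^{-(\kappa+\varepsilon)b}$.

The second is distributed as $Q_{n-T}$. Apply (5.3), (5.6) and Lemmas 5.1 and 5.2 with $n-T$ in place of $n$. On $\{r\le r_0\}$, the last sum in (5.3) is at most $2sr_0=O(\sqrt\xi)$. Hence, by (5.1), $Q_{n-T}\ge\mathbb EQ_n-\varepsilon\xi$ with probability tending to one. It follows that, for large $n$,
$$
\mathbb P(Q_n-\mathbb EQ_n\ge\xi)\ge\tfrac12\exp\big(-(\kappa+\varepsilon)\sqrt{(1+2\varepsilon)\xi}\big).
$$
Letting $\varepsilon\to0$ gives (1.9). $\square$

## 6. Further considerations of Theorem 1.2

The exponents in (1.7) and (1.8) are both of order $\log n$ when $a_n$ is of order $(\log n)^2$. Our estimates give the correct order in this window as well.

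**Proof of Corollary 1.1.** By passing to subsequences and using Theorem 1.2, we may assume that $a_n/(\log n)^2\to\lambda\in(0,\infty)$. The lower bound (4.1) still applies. Lemma 4.2, with a fixed $\varepsilon$, gives
$$
\mathbb P(I_n\ge a_n)\le Ce^{-ca_n/\log n}+Cn^{-c}.
$$
Therefore $-\log\mathbb P(I_n\ge a_n)$ lies between two positive multiples of $\log n$. $\square$

**Remark 6.1.** We have not determined the limit of $(\log n)^{-1}\log\mathbb P(I_n\ge\lambda(\log n)^2)$. At this scale the factor $n^{C_\varepsilon}$ in Theorem 1.1 affects the constant, so a finer estimate than (1.6) would be needed.
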